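# Sharp detection boundaries for sparse binary regression with strongly correlated designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimax testing of the global null against sparse alternatives in binary regression with a fixed design. Mukherjee, Pillai and Lin (2015) found the sharp detection boundary for binary designs that are nearly orthogonal and nearly balanced. We find it for well-conditioned designs whose maximal leverage is $o(1/\log p)$. The entries may be arbitrary real numbers, the columns may have different lengths, and their correlations need not vanish or decay. The boundary is an explicit function of one effective replication number per column, which accounts for cancellation among signals. It is attained by a test that depends only on the design. Counterexamples show that the conditions on the eigenvalues and the leverage are nearly optimal. For sparse designs satisfying an expansion condition, we also treat the critical case of order $\log p$ observations per column, including the exact threshold below which no signal strength suffices.

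## 1. Introduction

A detection boundary separates the signal strengths at which a sparse alternative can be tested consistently from those at which no test beats guessing. For normal means it was found by Ingster (1997) and Donoho and Jin (2004). Arias-Castro, Candès and Plan (2011) and Ingster, Tsybakov and Verzelen (2010) extended it to linear regression with weakly correlated or random designs. Mukherjee, Pillai and Lin (2015), henceforth MPL, took up binary regression, with rare-variant association studies in mind.

Their main result concerns a binary $n\times p$ design. Let $r_j$ count the subjects who carry variant $j$ and no other, and let $r_*$ and $r^*$ be the smallest and largest of these counts. Suppose that the other $n_*$ subjects carry at most $Q$ variants each, and that
$$r_*\gg\log p,\qquad n_*Q^2\ll r^*\log p. \tag{1.1}$$
The alternative has at least $k=p^{1-\alpha}$ nonzero coefficients, all of magnitude at least $A$, with $\alpha>1/2$. Let $\kappa$ be twice the slope of the inverse link at zero, and put
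$$\rho(k,m)=\begin{cases}0,&m\le k^2,\\ \log(m/k^2),&k^2\le m\le k^4,\\ 2(\sqrt{\log m}-\sqrt{\log k})^2,&m\ge k^4.\end{cases}$$
Theorem 7.4 of MPL shows that detection is impossible if $\kappa^2A^2r^*\le(1-\varepsilon)\rho(k,p)$ and possible if $\kappa^2A^2r_*\ge(1+\varepsilon)\rho(k,p)$.

This leaves three questions. The two bounds agree only if $r^*\sim r_*$. Condition (1.1) allows very few subjects to carry several variants, and MPL pose stronger correlation as an open problem. Finally, the case $r_j\asymp\log p$ is not covered. We address all three.

First, for designs that may be dense and strongly correlated, we show that the boundary is
$$A_*^2=\max_{1\le m\le p}\frac{\rho(k,m)}{\kappa^2d_{(m)}}. \tag{1.2}$$
Here $d_{(1)}\le\dots\le d_{(p)}$ are the ordered values of
$$d_j=\min\{\|X\beta\|^2:\ \beta_j\ne0,\ \text{every nonzero entry of }\beta\text{ has magnitude}\ge1\}.$$
For columns of equal length, the constant of MPL remains valid as long as the least eigenvalue of the correlation matrix is at least $1/2$. Below $1/2$ it can change.

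Second, for sparse designs with order $\log p$ observations per column, we obtain the boundary in terms of Rényi divergences. This gives a sharp form of the nondetectability phenomenon discovered by MPL.

Several other results are close to ours. Hall and Jin (2010) treat Gaussian noise with decaying correlations and randomly placed signals. Here the signals may be placed and signed so as to cancel. Kotekal and Gao (2021) and Chhor, Mukherjee and Sen (2022) obtain minimax rates, up to constants, for certain correlated and for heteroscedastic Gaussian models. Ma, Cai and Li (2021) obtain rates for logistic regression with random design, and Mukherjee, Mukherjee and Sen (2018) obtain sharp constants for the $\beta$-model. For i.i.d. mixtures, Chan (2023) finds the boundary with order $\log p$ replicates, including random numbers of replicates; see also Cai and Wu (2014) and Kotekal (2021).

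We borrow from Chan the device of ranking coordinates by their information. Jin, Zhang and Zhang (2014) handled signal cancellation in variable selection by screening small connected sets in a graph of strong dependence, and our test uses that idea. They work with a sparse Gram matrix and a random support. Our main task is to show that, without these assumptions, every alternative either splits into small clusters or is detected by another statistic.

Sections 2–4 introduce the model, the designs and the tests. Sections 5 and 6 state the results, and Section 7 discusses what remains open. All proofs are in the Appendix.

## 2. Preliminaries

We observe independent $y_i\in\{0,1\}$ with $\mathbb P(y_i=1)=\theta(x_i^t\beta)$, where $x_1^t,\dots,x_n^t$ are the rows of a fixed matrix $X\in\mathbb R^{n\times p}$. The distribution function $\theta$ satisfies $\theta(x)+\theta(-x)=1$. Except in Section 6, we assume that $\theta$ is $C^2$ near $0$ and that $\kappa=2\theta'(0)>0$. As in MPL, we test $\beta=0$ against
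$$\beta\in\Theta_k^A=\{\beta:\ |\operatorname{supp}\beta|\ge k,\ |\beta_j|\ge A\text{ for all }j\in\operatorname{supp}\beta\}.$$
Neither the number of signals nor their size is bounded above.

The risk of a test is its type I error plus its maximal type II error over $\Theta_k^A$. Limits are taken as $p\to\infty$. A test is *asymptotically powerful* if its risk tends to $0$, and *asymptotically powerless* if the lower limit of its risk is at least $1$.

We use two elementary properties of $\rho$. For $m>k^2$, its derivative in $\log m$ lies in $[1,2]$, and
$$k^qm^{1-q}e^{q(q-1)\rho(k,m)/2}=1\quad\text{for }q=\min\Big\{2,\frac{\sqrt{\log m}}{\sqrt{\log m}-\sqrt{\log k}}\Big\}. \tag{2.1}$$

### 2.1. Notation

Write $\ell=\log p$, $\xi_i=2y_i-1$ and $u=u(\beta)=\mathbb E_\beta\xi$. The law of independent signs with mean vector $u$ is $\mathbb P_u$. Unmarked norms are Euclidean or operator norms, and scalar functions act on vectors coordinatewise. The vector $v_T$ equals $v$ on $T$ and zero elsewhere.

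Let $X_j$ be the columns of $X$, let $W$ have columns $w_j=X_j/\|X_j\|$, and let $\Sigma=W^tW$. The least and largest eigenvalues of $\Sigma$ are $\lambda$ and $\Lambda$. Let $\Pi_T$ project onto the span of $\{w_j:j\in T\}$, and let $\Pi$ project onto the column space $V$ of $X$. The maximal leverage is $h=\max_i\Pi_{ii}$. We rescale the parameter by
$$b_j=\kappa\|X_j\|\beta_j,\qquad z=Wb=\kappa X\beta,\qquad u=g(z),\qquad g(x)=2\theta(x/\kappa)-1,$$
so that $g'(0)=1$. Positive constants $c,C$ may change between occurrences and do not depend on $p$.

## 3. Design matrices

**Definition 3.1.** A sequence of designs is *regular* if

- (D1) $\log(\Lambda\log p)=o(\lambda\log p)$;
- (D2) $h\log p=o(\lambda^6)$.

If $\lambda$ is bounded away from zero, these conditions say that $\Lambda=p^{o(1)}$ and $h\ll1/\log p$. A one-way ANOVA design with $r$ replicates has $h=1/r$, so the leverage extends the design matrix sparsity index of MPL. We call $d_j$ the *effective replication number* of column $j$. It satisfies $\lambda\|X_j\|^2\le d_j\le\|X_j\|^2$.

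**Example 1 (Moderate correlation).** Suppose that $\|X_j\|^2=r$ for all $j$ and $\lambda\ge1/2$. A vector with two entries of magnitude at least $1$ has $\|X\beta\|^2\ge2\lambda r\ge r$, so $d_j=r$. One regular design of this kind is the edge–vertex incidence matrix of an $r$-regular graph with $r\gg\log p$ and least adjacency eigenvalue at least $-r/2$. Every subject then carries two variants, so $r^*=0$.

**Example 2 (Linked pairs).** Let each variant have $r\gg\log p$ carriers. Group the variants in pairs that share a fixed fraction $\varrho<1$ of their carriers, with no other overlap. This design is regular and violates (1.1). Since $x^2+y^2-2\varrho xy=(x-y)^2+2(1-\varrho)xy$, we have $d_j=r\min\{1,2(1-\varrho)\}$. As $\lambda=1-\varrho$, the constant $1/2$ in Example 1 is best possible.

## 4. Tests

For a regular design put $L=\Lambda\ell$ and $\tau=L^{-60}$. By (D1), $L=p^{o(1)}$ and $\lambda\ell\to\infty$. In the tests and their analysis we replace $h$ by $\max(h,\ell^{-8})$, which preserves (D2). Put $\omega=\sqrt{h\ell}$, so that $\omega=o(\lambda^3)$.

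Let $\mathcal G$ be the graph joining distinct $j,j'$ when $|\Sigma_{jj'}|\ge\tau$. Since $\sum_{j'}\Sigma_{jj'}^2\le\Lambda$, its degrees are at most $\Delta=L^{121}$. A vertex lies in at most $\Delta^{2t}$ connected sets of size $t$.

### 4.1. Screening tests

Let $\hat b=\Sigma^{-1}W^t\xi$. For $1\le\nu\le p$, let $\mathcal T_\nu$ consist of the sets $T$ with $|T|\ge\nu$ that are either connected in $\mathcal G$, or contained in $\{j:|(\Sigma v)_j|\ge1/2\}$ for some $v\in(2p)^{-1}\mathbb Z^p$ with $|\operatorname{supp}v|\le\nu$ and $\|v\|^2\le\nu L^{121}$. For large absolute constants $C_1,C_2$, consider the rejection rules

- (R1) $\sup\{\sum_i\xi_iv_i|v_i|:v\in V,\ \|v\|\le1\}>2C_1\omega$;
- (R2) $\|\Pi_T\xi\|>7\sqrt{|T|\ell}$ for some $T$;
- (R3) $\sqrt\lambda\|\hat b_T\|>C_2\sqrt{\nu\ell+|T|\log L}$ for some $\nu$ and $T\in\mathcal T_\nu$.

The first detects alternatives that saturate the link. The second detects large signals. The third detects signals on a set that has a short description.

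### 4.2. Cluster tests

Label the columns so that $d_1\le\dots\le d_p$. Let $s=\lceil\sqrt{\ell/(\lambda\log L)}\,\rceil$, so that $\lambda s\to\infty$ and $s\log L=o(\ell)$. For each connected set $B$ with $|B|\le s$, take an $\ell^{-1}$-net of size at most $(3\ell)^s$ in the unit sphere of the range of $\Pi_B$. Let $\mathcal D_m$ list the points of the nets for which $B$ meets $\{1,\dots,m\}$.

Put $H=Ls\Delta^{2s}(3\ell)^s=p^{o(1)}$. A point $f$ of the net for $B$ satisfies $\langle f,x\rangle^2\le\lambda^{-1}\sum_{j\in B}\langle w_j,x\rangle^2$. Hence
$$|\mathcal D_m|\le mH,\qquad \sum_{f\in\mathcal D_m}\langle f,x\rangle^2\le H\|x\|^2\quad(x\in\mathbb R^n). \tag{4.1}$$
Let $m$ range over the powers of two in $[1,2p]$, and $t$ over the integers in $[1,2\sqrt\ell]$. The remaining rules are

- (R4) $\max_{f\in\mathcal D_m}\langle f,\xi\rangle>\sqrt{2\log(mH\ell^2)}$ for some $m$;
- (R5) $U_{m,t}>H^3\sqrt m\,e^{t^2/2+ht^4}$ for some $m,t$, where
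$$U_{m,t}=\sum_{f\in\mathcal D_m}\Big(\frac{\cosh(t\langle f,\xi\rangle)}{\prod_i\cosh(tf_i)}-1\Big).$$

The test $\mathsf T$ rejects when any of (R1)–(R5) holds. It does not depend on $k$, $A$ or $\theta$.

## 5. Detection boundary for regular designs

### 5.1. Dense regime

In the dense regime, a bounded condition number leaves the rate of MPL unchanged.

**Theorem 5.1.** Let $X$ be regular with $\lambda\asymp\Lambda\asymp1$ and $\|X_j\|^2\asymp r$ uniformly in $j$. Let $\sqrt p\le k\le p/2$.

1. If $A^2\ll\sqrt p/(kr)$, all tests are asymptotically powerless.
2. If $A^2\gg\sqrt p/(kr)$, some test is asymptotically powerful.

### 5.2. Sparse regime

The following is our main result.

**Theorem 5.2.** Let $X$ be regular, let $1\le k\le p$, and fix $\varepsilon>0$.

1. If $\kappa^2A^2d_{(m)}\le\rho(k,m)-\varepsilon\log p$ for some $m=m_p\le p$, all tests are asymptotically powerless.
2. If $\kappa^2A^2d_{(m)}\ge\rho(k,m)+\varepsilon\log p$ for all $m\le p$, then $\mathsf T$ is asymptotically powerful.

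Since $\kappa^2A_*^2d_{(m)}\ge\rho(k,m)$ for all $m$, with equality at the maximizer in (1.2), we obtain a sharp threshold.

**Corollary 5.3.** Let $X$ be regular and $A_*^2d_{(1)}\ge c\log p$. All tests are asymptotically powerless if $A\le(1-\varepsilon)A_*$, and $\mathsf T$ is asymptotically powerful if $A\ge(1+\varepsilon)A_*$.

The condition on $d_{(1)}$ holds whenever $d_{(m)}=O(d_{(1)})$ for some $m\ge k^2p^c$. In particular it holds for $\alpha>1/2$ if the column lengths are comparable and $\lambda\ge c$.

**Remark 5.4.** Consider a binary design satisfying (1.1) and $r^*/r_*=p^{o(1)}$. Then both parts of Theorem 5.2 hold with $r_j$ in place of $d_j$, which closes the gap between the two bounds of MPL.

To see this, let $G$ be the block of the $n_*$ remaining rows. For part 2, apply $\mathsf T$ after deleting $G$. For part 1, discard the $p^{o(1)}$ columns that have more than $r_*/(Q\ell^2)$ nonzero entries in $G$. What remains of $G$ has squared norm at most $r_*/\ell^2$ by the Schur test. The remaining design is therefore regular, with $d_j\sim r_j$.

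The next result shows that none of the three restrictions in Definition 3.1 can be removed.

**Proposition 5.5.** Let $k=\lceil p^{1-\alpha}\rceil$ with $1/2<\alpha<1$.

1. Theorem 5.2(2) fails for a design with $\lambda=\Lambda=1$ and $h=O(1/\log p)$.
2. Theorem 5.2(2) fails for a design with $\lambda\ge c/\log p$, $\Lambda=O(1)$ and $h\le1/p$.
3. If $2\alpha-1<\delta<1/2$, Theorem 5.2(1) fails for a design with $\lambda\ge1/2$, $\Lambda=O(p^\delta)$ and $h\le1/p$.

For bounded $\Lambda$, condition (D1) reads $\lambda\gg\log\log p/\log p$. It is thus optimal up to the factor $\log\log p$.

## 6. Detection boundary for critically sparse designs

With order $\log p$ observations per column, the Gaussian approximation no longer gives the right exponent. For $u\in[-1,1]^n$ define
$$\psi_u(q)=\sum_i\log\frac{(1+u_i)^q+(1-u_i)^q}2,\qquad N(u)=\inf_{1<q\le2}\big(k^qe^{\psi_u(q)}\big)^{1/(q-1)}.$$
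Here $\psi_u(q)/(q-1)$ is the Rényi divergence of $\mathbb P_u$ from $\mathbb P_0$. Informally, $N(u)$ is the number of locations needed to hide $k$ copies of $u$. Put
$$N_j=\inf\{N(u(\beta)):\beta\in\Theta_1^A,\ \beta_j\ne0\}.$$
This section requires no smoothness of $\theta$.

**Theorem 6.1.** Suppose that each row and each column of $X$ has at most $Q=p^{o(1)}$ nonzero entries, and that for a fixed $c_0>0$,
$$\|u(\beta)\|^2\ge c_0|\operatorname{supp}\beta|\log p\quad\text{for all }\beta\in\Theta_1^A. \tag{6.1}$$
Fix $\varepsilon>0$.

1. If $\sum_jN_j^{-1}\ge p^\varepsilon$, all tests are asymptotically powerless.
2. If $\sum_jN_j^{-1}\le p^{-\varepsilon}$, some test is asymptotically powerful.

For a binary design, (6.1) holds as soon as $r_*(2\theta(A)-1)^2\ge c_0\log p$, whatever the other rows are. For ANOVA designs, the theorem is the minimax counterpart of the Bernoulli case of Chan (2023, Theorem 1).

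Letting $A$ grow gives the threshold for the design itself. Put $d_j^0=\min\{|\operatorname{supp}X\beta|:\beta_j\ne0\}$.

**Corollary 6.2.** Suppose that each row and each column of $X$ has at most $p^{o(1)}$ nonzero entries, and that $|\operatorname{supp}X\beta|\ge c_0|\operatorname{supp}\beta|\log p$ for all $\beta$.

1. If $\sum_j2^{-d_j^0}\ge k^2p^\varepsilon$, all tests are asymptotically powerless for every sequence $A=A_p$.
2. If $\sum_j2^{-d_j^0}\le k^2p^{-\varepsilon}$, some test is asymptotically powerful once $A_p$ is large enough.

For ANOVA designs, the transition that MPL placed at order $\log p$ thus occurs at $r\sim(2\alpha-1)\log_2p$.

## 7. Discussions

For regular designs, correlation and imbalance enter the sparse boundary only through the numbers $d_j$. Several questions remain. The screening tests use exhaustive searches, and we do not know whether (1.2) can be attained in polynomial time for all regular designs. We have not optimized the exponent $6$ in (D2). When $A_*^2d_{(1)}=o(\log p)$, Theorem 5.2 still holds, but its additive margin need not give a sharp threshold in $A$. Finally, our results at leverage of order $1/\log p$ are confined to the sparse designs of Section 6.

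## Appendix: Proofs

Throughout, $p$ is large and $\varepsilon\le1$. "With high probability" means with probability tending to one. In upper bounds we fix an arbitrary sequence of alternatives, which gives uniformity. Vectors $v_l$ have *frame bound* $\Gamma$ if $\|\sum_lv_lv_l^t\|\le\Gamma$.

### A.1. Tools

We use three standard inequalities. If the $v_l$ have frame bound $\Gamma$ and the $\varphi_l$ are convex, the Efron–Stein inequality gives, under every $\mathbb P_u$,
$$\operatorname{Var}\sum_l\varphi_l(\langle v_l,\xi\rangle)\le4\Gamma\sum_l\mathbb E\,\varphi_l'(\langle v_l,\xi\rangle)^2. \tag{A.1}$$
More generally, $\operatorname{Var}\varphi(\xi)\le4\mathbb E\|\nabla\varphi(\xi)\|^2$ for convex $\varphi$ and any choice of subgradient.

If $J$ has rank at most $t$ and norm at most $1$, Hoeffding's inequality and a $1/2$-net give
$$\mathbb P_u\big(\|J(\xi-u)\|>4\sqrt{t+x}\big)\le e^{-x}. \tag{A.2}$$

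If $Z$ has cumulant generating function $\Psi$, $t\ge0$ and $\sigma^2=\Psi''(t)$, Chebyshev's inequality under the tilted law gives
$$\mathbb P(Z\ge\Psi'(t)-2\sigma)\ge\tfrac34\exp\{\Psi(t)-t\Psi'(t)-2t\sigma\}. \tag{A.3}$$

Our lower bounds add the $k$ signals one at a time and sum the total variation distances. The next lemma bounds one step.

**Lemma A.1.** Let $R_1,\dots,R_M$ be likelihood ratios with respect to $\mathbb P_u$. Suppose that each satisfies $k^qM^{1-q}\mathbb ER_l^q\le\delta$ for some $q=q_l\in[1,2]$. Suppose also that either $\log R_l=\langle a_l,\xi\rangle+\text{const}$ and the $a_l$ have frame bound $\Gamma$, or the $R_l$ are independent and $\Gamma=1$. Then
$$\mathbb E\Big|M^{-1}\sum_lR_l-1\Big|\le2(\delta+\sqrt{\Gamma\delta})/k.$$

*Proof.* Put $K=M/k$. The moment condition gives $\mathbb ER_l1\{R_l>K\}\le\delta/k$ and $\mathbb E\min(R_l,K)^2\le M\delta/k^2$. Let $\varphi(x)=e^x$ for $x\le\log K$, continued by its tangent line. Then $\varphi$ is convex, $0\le R_l-\varphi(\log R_l)\le R_l1\{R_l>K\}$, and $\varphi'(\log R_l)=\min(R_l,K)$. By (A.1), the average of the $\varphi(\log R_l)$ has variance at most $4\Gamma\delta/k^2$. This proves the first case. In the independent case, use $\min(R_l,K)$ in place of $\varphi(\log R_l)$. ∎

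**Lemma A.2.** For any design of full column rank, the supremum in (R1) has null expectation at most $C_1\omega$.

*Proof.* For a metric space $(T,d)$ let
$$\gamma_{a,b}(T,d)^b=\inf\sup_{v\in T}\sum_{\nu\ge0}\big(2^{\nu/a}\operatorname{diam}\mathcal A_\nu(v)\big)^b.$$
The infimum is over nested partitions with $|\mathcal A_0|=1$ and $|\mathcal A_\nu|\le2^{2^\nu}$, and $\mathcal A_\nu(v)$ is the cell containing $v$. Let $e_\nu(T,d)$ be the covering radius for the same number of balls. We use the following results.

- The expected supremum of a centered Gaussian process is of order $\gamma_{2,1}$ for its $L^2$ metric. The upper bound also holds for Rademacher sums (Talagrand, 2014, Chapter 2).
- If $T$ is a Euclidean unit ball and $d$ comes from another norm, then $\gamma_{4,2}(T,d)\le C\sup_\nu2^{\nu/4}e_\nu(T,d)$ (Talagrand, 2014, Section 4.1).
- In the same setting, $e_\nu(T,d)\le C2^{-\nu/2}\mathbb E\,d(G,0)$ for a standard Gaussian vector $G$ of that Euclidean space (Pajor and Tomczak-Jaegermann, 1986).
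- For symmetric $p\times p$ matrices $M_i$ and independent standard normal $\zeta_i$, $\mathbb E\|\sum\zeta_iM_i\|\le(2\|\sum M_i^2\|\log2p)^{1/2}$ (Tropp, 2015, Theorem 4.1.1).

Let $T$ be the unit ball of $V$. Apply the last inequality to the outer products of the rows of an orthonormal basis matrix of $V$. This gives $\mathbb E\sup_T\sum\zeta_iv_i^2\le C\omega$, an estimate of the type introduced by Rudelson (1999). Thus $\gamma_{2,1}\le C\omega$ for the metric $\|v^2-v'^2\|$.

For $q=\lceil\ell\rceil$ we have $\mathbb E\|\Pi\zeta\|_\infty^{2q}\le(2q)^q\sum_i\Pi_{ii}^q\le(2qh)^qp/h$. Hence $e_\nu(T,\|\cdot\|_\infty)\le C\omega2^{-\nu/2}$. Since $\|v-v'\|_4^2\le2\|v-v'\|_\infty$ on $T$, we get $\gamma_{4,2}(T,\|\cdot\|_4)^2\le C\omega$.

Finally, $\big|x|x|-y|y|\big|\le|x^2-y^2|+(x-y)^2$ for real $x,y$, so
$$\big\|v|v|-v'|v'|\big\|\le\|v^2-v'^2\|+\|v-v'\|_4^2.$$
Take the common refinement of the two sequences of partitions and shift its index by one. This shows that $\gamma_{2,1}\le C\omega$ for the metric on the left. ∎

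### A.2. Type I error and screening

Let $\bar b=\mathbb E_\beta\hat b$. Call $\beta$ *tame* if

- (T1) $\sum_i|u_i|z_i^2\le3C_1\omega\|z\|^2$;
- (T2) $\|\Pi_Tu\|\le14\sqrt{|T|\ell}$ for all $T$;
- (T3) $\sqrt\lambda\|\bar b_T\|\le2C_2\sqrt{\nu\ell+|T|\log L}$ for all $\nu$ and $T\in\mathcal T_\nu$.

**Lemma A.3.** The type I error of $\mathsf T$ tends to zero. Its power tends to one uniformly over the $\beta$ that are not tame.

*Proof.* Unit vectors in $V$ satisfy $\|v^2\|^2\le h$. So the supremum in (R1) has variance at most $4h=o(\omega^2)$, and Lemma A.2 controls its size. If (T1) fails, take $v=z/\|z\|$. Then $\sum\xi_iv_i|v_i|$ has mean above $3C_1\omega$ and variance at most $h$.

In the definition of $\mathcal T_\nu$ there are at most $p^{4\nu}$ vectors $v$, and each gives a set of at most $\nu L^{124}$ indices. Thus $\mathcal T_\nu$ has at most $\exp\{C(\nu\ell+t\log L)\}$ members of size $t$. By (A.2) and a union bound, under any $\mathbb P_u$ the inequalities (R2) and (R3) all fail for $\xi-u$ with high probability. This controls their size. By the triangle inequality, it also gives power when (T2) or (T3) fails.

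Hoeffding's inequality and (4.1) show that (R4) has size $O(1/\ell)$. For (R5), we have
$$e^{t^2/2-ht^4}\le\prod_i\cosh(tf_i)\le e^{t^2/2}.$$
Together with (A.1), this gives $\operatorname{Var}_0U_{m,t}\le4H^2mt^2e^{t^2+2ht^4}$. Apply Chebyshev's inequality to the $O(\ell^{3/2})$ pairs $(m,t)$, using $H\ge\ell$. ∎

The smoothness and monotonicity of $g$ give $(g(x)-x)^2\le C|g(x)|x^2$ for all real $x$. Therefore (T1) implies
$$\|u-z\|^2\le C\omega\|z\|^2. \tag{A.4}$$

### A.3. Proof of Theorem 5.2: lower bound

*Step 1: disjoint patterns.* We construct $M$ vectors of $\Theta_1^A$ with disjoint supports whose images $z_1,\dots,z_M$ satisfy
$$\|z_l\|^2\le\rho(k,M)-\varepsilon\ell/8. \tag{A.5}$$
Let $F=\{j:\kappa^2A^2\|X_j\|^2\le\varepsilon\ell/8\}$. If $|F|\ge k^2p^{\varepsilon/4}$, take $A$ times the coordinate vectors indexed by $F$.

Otherwise $|F|\le mp^{-\varepsilon/4}$, since $\rho(k,m)\ge\varepsilon\ell$ forces $m\ge k^2p^{\varepsilon/2}$. The set $F'=\{j:\|\Pi_Fw_j\|\ge\tau\}$ contains $F$ and has at most $\Lambda|F|/\tau^2$ elements. Hence at least $m/2$ indices $j\le m$ are at distance more than $s$ from $F'$ in $\mathcal G$.

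For such a $j$, let $\beta$ be $A$ times a minimizer defining $d_j$. Then $\|b\|^2\le2\ell/\lambda$, so $S'=\operatorname{supp}b\setminus F$ has at most $16/(\varepsilon\lambda)\le s$ elements. Let $B$ be the component of $j$ in the subgraph induced on $S'$. It avoids $F'$, so
$$|\langle Wb_B,W(b-b_B)\rangle|\le\tau\|b_B\|_1\big(\|b_{S'\setminus B}\|_1+\|Wb_F\|\big)\le1.$$
Thus $\|Wb_B\|^2\le\|Wb\|^2+2\le\rho(k,m)-\varepsilon\ell+2$. Each of these sets $B$ meets only $p^{o(1)}$ of the others. A greedy selection leaves $M=mp^{-o(1)}$ disjoint sets, and the vectors $\beta_B$ satisfy (A.5).

In both cases, (A.5) gives $M\ge k^2p^{\varepsilon/16}$. Because the supports are disjoint, the $z_l$ have frame bound $2\ell\Lambda/\lambda\le L^2$.

*Step 2: the prior.* Add $k$ patterns drawn independently and uniformly, with independent random signs. The sum lies in $\Theta_k^A$ with probability at least $1-k^2/M\to1$.

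Let $z$ be the image of the sum of the first $\nu<k$ terms. Each coordinate of $z$ is a sum of independent centered variables bounded by $\eta=\sqrt{2h\ell}$. The $i$th coordinate has variance $\sigma_i^2\le kL^2\Pi_{ii}/M$. For a large constant $K$, Bennett's inequality gives
$$\mathbb P(\|z\|_\infty>K\eta)\le2\sum_i\Big(\frac{e\sigma_i^2}{K\eta^2}\Big)^K\le2p^{-K\varepsilon/20}\sum_i\frac{\Pi_{ii}}h\le p^{-2}.$$

*Step 3: adding one pattern.* Fix $z$ with $\|z\|_\infty\le K\eta=o(1)$, and let $z'$ range over the $2M$ vectors $\pm z_l$. Put $\varphi=\operatorname{artanh}\circ g$. The likelihood ratio $R$ of $\mathbb P_{g(z+z')}$ to $\mathbb P_{g(z)}$ has logarithm $\langle a,\xi\rangle+\text{const}$, where, coordinatewise,
$$a=\varphi(z+z')-\varphi(z)=\varphi'(z)z'+O(z'^2).$$
The matrix with rows $z'^2$ has row sums at most $2\ell$ and column sums at most $2L^2$. By the Schur test, the vectors $a$ therefore have frame bound $CL^3$.

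For a small fixed $c>0$,
$$\|a\|^2\le(1+o(1))\|z'\|^2\le\rho(k,M)-\varepsilon\ell/10\le\rho(kp^c,M).$$
The last step holds because $\rho(k,M)/\ell$ is a uniformly continuous function of $(\log k/\ell,\log M/\ell)$ on bounded sets. The function $q\mapsto\log\mathbb ER^q$ vanishes at $0$ and $1$, and its second derivative is at most $\|a\|^2$. So it is at most $q(q-1)\|a\|^2/2$ for $q\ge1$. By (2.1) applied to $kp^c$, Lemma A.1 holds with $\delta=p^{-c}$.

Average over $z$ and sum over the $k$ steps. The total variation distance between the null and the mixture is at most $p^{-c/2+o(1)}+kp^{-2}\to0$. ∎

### A.4. Proof of Theorem 5.2: upper bound

By Lemma A.3 we may assume that $\beta\in\Theta_k^A$ is tame. Let $S=\operatorname{supp}\beta$ and $k'=|S|$. The hypothesis gives $b_j^2\ge\kappa^2A^2d_j\ge\varepsilon\ell$ on $S$. By (A.4) and (T2) with $T=S$,
$$\|z\|^2+\|u\|^2\le Ck'\ell,\qquad\|b\|^2\le k'L^2,\qquad\lambda\|\bar b-b\|^2\le\|u-z\|^2\le C\omega k'\ell. \tag{A.6}$$

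*Step 1: the support splits into small blocks.* Put
$$S_0=\{j\in S:\ |\bar b_j|\ge\sqrt{\varepsilon\ell}/2,\ |b_j|\le L^3\}.$$
By (A.6), $|S\setminus S_0|\le C\omega k'/\lambda+k'L^{-4}=o(\lambda^2k')$. If $T\subset S_0$ belongs to $\mathcal T_\nu$, then (T3) gives $\lambda\varepsilon\ell|T|\le C(\nu\ell+|T|\log L)$. By (D1), $|T|\le C\nu/\lambda$. This has two consequences.

(a) The components of the subgraph induced on $S_0$, which we call *blocks*, have size at most $C/\lambda\le s$. So there are at least $c\lambda k'$ blocks.

(b) If $|\operatorname{supp}v|\le\nu\le p$ and $\|v\|^2\le\nu L^{121}$, then at most $C\nu/\lambda$ indices $j\in S_0$ have $|(\Sigma v)_j|\ge1$.

For (b), round $v$ toward zero to $(2p)^{-1}\mathbb Z^p$. This moves each $(\Sigma v)_j$ by at most $1/2$.

*Step 2: weak correlations do not accumulate.* Let $E$ be the restriction of $\Sigma$ to $S_0\times S_0$, with the entries inside each block set to zero. Then $|E_{jj'}|\le\tau$ and $\|E\|\le\Lambda$. We claim that
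$$\|Ev\|_1\le L^{-13}k'\|v\|_\infty\quad(v\in\mathbb R^{S_0}),\qquad\|E\|_F^2\le L^{-12}k'. \tag{A.7}$$
The argument is a form of Maurey's empirical method. If many coordinates of $Ev$ were large, a small sample from $v$ would locate them, contrary to (b).

Let $\|v\|_\infty\le1$ and $\delta=L^{-30}$, so that $\tau=\delta^2$. Put $J=\{j:|(Ev)_j|\ge\delta\}$. Form $T$ by keeping each element of $S_0$ independently with probability $\delta$.

For $j\in J$, the variable $\zeta=(Ev_T)_j$ is a sum of independent terms with ranges at most $\tau$, and $|\mathbb E\zeta|\ge\tau$. Writing $\sigma^2$ for its variance,
$$\mathbb E\zeta^4\le8(\mathbb E\zeta)^4+8(3\sigma^4+\tau^2\sigma^2)\le24(\mathbb E\zeta^2)^2.$$
By the Paley–Zygmund inequality, $|\zeta|\ge\tau/2$ with probability at least $1/50$. Independently, $T$ misses the block of $j$ with probability at least $1/2$, and then $(\Sigma v_T)_j=\zeta$.

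Apply (b) to $2v_T/\tau$ with $\nu=|T|$ and take expectations. This gives $|J|/100\le C\delta k'/\lambda$. Hence
$$\|Ev\|_1\le\delta k'+\Lambda\sqrt{|J|k'}\le L^{-13}k'.$$
Now average this bound over sign vectors $v$. By Khintchine's inequality, the lengths of the rows of $E$ sum to at most $2L^{-13}k'$. Each is at most $\sqrt\Lambda$, which proves (A.7).

*Step 3: most blocks keep their full signal.* For a block $B$ put $c_B=b_B/\|Wb_B\|$ and $f_B=Wc_B$. Then $\|f_B\|=1$, $\|c_B\|\le\lambda^{-1/2}\le L$, and
$$\langle f_B,u\rangle=\|Wb_B\|+c_B^tEb_{S_0}+c_B^t\Sigma b_{S\setminus S_0}+\langle f_B,u-z\rangle.$$
We show that each of the last three terms is $o(\sqrt\ell)$ for all but $o(\lambda k')$ blocks.

For the first, (A.7) gives $\sum_B|c_B^tEb_{S_0}|\le L^{-9}k'$.

For the second, assume $S\ne S_0$ and apply (b) to $v=L^2b_{S\setminus S_0}$, with $\nu=|S\setminus S_0|+\lfloor k'L^{-3}\rfloor=o(\lambda^2k')$. All but $o(\lambda k')$ blocks have $|(\Sigma b_{S\setminus S_0})_j|<L^{-2}$ at each of their indices. For these blocks the term is at most $L^{-2}\|c_B\|_1\le1$ in magnitude.

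For the third, (A.7) gives $\|\sum_B\pm f_B\|^2\le k'+L^{-11}k'$ for every choice of signs. By (A.6),
$$\sum_B|\langle f_B,u-z\rangle|\le Ck'\sqrt{\omega\ell}=o(\lambda k'\sqrt\ell).$$

We also need the variance of $\langle f_B,\xi\rangle$ to be close to one. Let $D=\operatorname{diag}(u_i^2)$. By (A.7), $\|\sum_Bf_Bf_B^t\|_F^2\le k'+\lambda^{-2}\|E\|_F^2\le2k'$. Moreover $\|\Pi D\Pi\|_F^2\le\operatorname{tr}(\Pi D)\le h\|u\|^2$. By the Cauchy–Schwarz inequality,
$$\sum_Bf_B^tDf_B\le C\omega k'=o(\lambda k').$$

By Markov's inequality, at least half of the blocks therefore satisfy, uniformly,
$$\langle f_B,u\rangle\ge\|Wb_B\|-o(\sqrt\ell),\qquad f_B^tDf_B=o(1).$$
Both properties persist when $f_B$ is replaced by the nearest point of its net, the first by (T2).

Since $\beta_B\in\Theta_1^A$, we have $\|Wb_B\|^2\ge\kappa^2A^2d_j\ge\rho(k,j)+\varepsilon\ell$ for $j=\min B$. Group these blocks by the dyadic interval $(m/2,m]$ that contains $\min B$. We obtain a value $m$ and a nonempty sublist $\mathcal A\subset\mathcal D_m$ such that
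$$|\mathcal A|\ge k'p^{-o(1)},\qquad\langle f,u\rangle\ge\mu:=\sqrt{\rho(k,m)+\varepsilon\ell/2},\qquad f^tDf=o(1)\quad(f\in\mathcal A).$$
Note that $\mu^2\le3\ell$.

*Step 4: exceedances.* Let $f\in\mathcal A$. Tilting by $t\langle f,\xi\rangle$ with $0\le t\le3\sqrt\ell$ moves each mean $u_i$ by at most $t\sqrt h=o(1)$. So the cumulant generating function of $\langle f,\xi-u\rangle$ has second derivative $1+o(1)$ on this range. By (A.3),
$$\mathbb P_u(\langle f,\xi-u\rangle\ge y+1)\ge e^{-y^2/2}p^{-o(1)}\qquad(0\le y\le2\sqrt\ell).$$
The sum $Y(y)=\sum_{f\in\mathcal A}(\langle f,\xi-u\rangle-y)_+$ thus has mean at least $|\mathcal A|e^{-y^2/2}p^{-o(1)}$. By (A.1) and Hoeffding's inequality, its variance is at most $4H|\mathcal A|e^{-y^2/2}$. If $ke^{-y^2/2}\ge p^c$ for a fixed $c>0$, then with high probability
$$Y(y)\ge k'e^{-y^2/2}p^{-o(1)}>0. \tag{A.8}$$

*Step 5: the case $(\log(m/k^2))_+\ge2\log k-\varepsilon\ell/4$.* Here $\mu^2\ge(\sqrt{2\log m}-\sqrt{2\log k})_+^2+\varepsilon\ell/4$. With $c=\varepsilon/50$, it follows that
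$$\mu\ge\sqrt{2\log m}-\sqrt{2\log k}+3c\sqrt\ell.$$
If $\sqrt{2\log k}\le c\sqrt\ell$, apply Chebyshev's inequality to a single $f\in\mathcal A$. Otherwise apply (A.8) with $y=\sqrt{2\log k}-c\sqrt\ell$. Either way, with high probability some $f\in\mathcal A$ has $\langle f,\xi\rangle\ge\sqrt{2\log m}+c\sqrt\ell$, and (R4) holds.

*Step 6: the remaining case.* Now $\rho=\rho(k,m)=(\log(m/k^2))_+<2\log k-\varepsilon\ell/4$. Take $t=\lceil\sqrt{\rho+\varepsilon\ell/8}\,\rceil\le\mu$. Then (A.8) applies with $y=t$. For $f\in\mathcal A$,
$$\cosh(t\langle f,\xi\rangle)\ge\tfrac12e^{2t^2}(\langle f,\xi-u\rangle-t)_+.$$
So the ratios in $U_{m,t}$ indexed by $\mathcal A$ sum to at least $k'e^{t^2}p^{-o(1)}$ with high probability.

By (4.1), at most $H\|u\|^2\le k'p^{o(1)}$ members of $\mathcal D_m$ have $|\langle f,u\rangle|>1$. These include $\mathcal A$, and each of their terms is at least $-1$.

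For every other $f$, put $\tau_i=\tanh(tf_i)$. The expectation of its ratio is
$$\tfrac12\prod_i(1+u_i\tau_i)+\tfrac12\prod_i(1-u_i\tau_i)\ge\prod_i(1-u_i^2\tau_i^2)^{1/2}\ge1-t^2f^tDf.$$
By (4.1), the sum of these terms of $U_{m,t}$ has mean at least $-t^2H\|u\|^2$. For such $f$ we have $\mathbb E\sinh^2(t\langle f,\xi\rangle)\le e^{2t+2t^2}$, so (A.1) bounds the variance of the sum by $me^{t^2}p^{o(1)}$. Altogether, with high probability,
$$U_{m,t}\ge k'e^{t^2}p^{-o(1)}-k'p^{o(1)}-\sqrt m\,e^{t^2/2}p^{o(1)}.$$
Since $e^{t^2}\ge p^{\varepsilon/8}\max(1,m/k^2)$, the first term exceeds the other two, and the threshold in (R5), by a power of $p$. ∎

### A.5. Proof of Theorem 5.1

**Lemma A.4.** Suppose that $X$ has full column rank and $h\ell\to0$. Let $\Pi'$ be an orthogonal projection of rank $n'$ with diagonal entries at most $h$, and let $t_p\to\infty$. Reject when (R1) holds or $\|\Pi'\xi\|^2>n'+t_p\sqrt{n'}$. The size of this test tends to zero. Its power tends to one uniformly over the $\beta$ with $\|\Pi'z\|^2\ge\max(\|z\|^2/3,\,4t_p\sqrt{n'})$.

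*Proof.* The analysis of (R1) in Section A.2 uses no eigenvalue condition, so we may assume (A.4). The statistic $\|\Pi'\xi\|^2-n'$ has mean $\|\Pi'u\|^2-\sum_i\Pi'_{ii}u_i^2$ and variance $O(n'+\|\Pi'u\|^2)$. Under the stated alternatives the mean is $(1+o(1))\|\Pi'z\|^2$. Apply Chebyshev's inequality. ∎

Part 2 of the theorem follows with $\Pi'=\Pi$ and a slowly growing $t_p$, since $\|z\|^2\ge ckrA^2\gg\sqrt p$.

For part 1, add $k$ coefficients $\pm A$ one at a time, with random signs, at uniformly chosen unused indices. Put $a_j=\kappa A\|X_j\|$ and $a=\max_ja_j=o(1)$. Let $z$ be the image of the current sum. For fixed small $x_0>0$, Hoeffding's inequality gives $\mathbb P(\|z\|_\infty>x_0)\le2\sum_ie^{-c/\Pi_{ii}}\le p^{-2}$.

Fix $z$ outside this event. To each possible next step associate
$$v=\frac{g(z\pm a_jw_j)-g(z)}{\sqrt{1-g(z)^2}}=\pm a_jD'w_j+O(a^2w_j^2),$$
where $D'$ is diagonal with bounded entries. These vectors have frame bound $Ca^2$, by the Schur test for the remainders. Their linear parts cancel in the sum, so $\|\sum v\|^2\le Ca^4p$. The corresponding likelihood ratios satisfy
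$$\mathbb ERR'=\prod_i(1+v_iv_i')\le1+\langle v,v'\rangle+\langle v,v'\rangle^2.$$
There are at least $p$ of them, so their average has variance at most $Ca^4/p$. Summing over the $k$ steps gives total variation at most $Cka^2/\sqrt p+kp^{-2}\to0$. ∎

### A.6. Proof of Theorem 6.1

Write $D_q(u)=\psi_u(q)/(q-1)$. We have
$$\psi_u(1)=0,\qquad\tfrac12\|u\|^2\le\psi_u'(1)\le\|u\|^2,\qquad0\le\psi_u''\le3\|u\|^2\text{ on }[1,2]. \tag{A.9}$$
The middle bounds are the Pinsker and $\chi^2$ bounds on the Kullback–Leibler divergence. For the last, a coordinate with $|u_i|=x$ contributes at most
$$\tfrac12\{(1+x)^q\log^2(1+x)+(1-x)^q\log^2(1-x)\}\le3x^2.$$
The derivative of $D_q$ in $x=|u_i|$ lies between $0$ and $2\log\frac{1+x}{1-x}$, which is square integrable. Hence, uniformly in $q\in(1,2]$,
$$|D_q(u)-D_q(u')|\le C\sum_i|u_i-u_i'|^{1/2}. \tag{A.10}$$

In this proof two columns are adjacent if they have nonzero entries in a common row. Degrees are at most $Q^2$, and we assume $Q\ge2$. Let $I(B)$ be the set of rows met by the columns in $B$. Distinct components $B$ of $\operatorname{supp}\beta$ have disjoint sets $I(B)$, and $u(\beta)=u(\beta_B)$ on $I(B)$. Label the columns so that $N_1\le\dots\le N_p$.

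**Lower bound.** Some $m$ satisfies $N_m\le m(1+\ell)p^{-\varepsilon}$. For each $j\le m$, choose $\beta\in\Theta_1^A$ with $\beta_j\ne0$ and $q\in(1,2]$ such that
$$\tfrac q{q-1}\log k+D_q(u(\beta))\le\log m-\varepsilon\ell/3.$$
Restricting $\beta$ to the component of $j$ does not increase $D_q$, so we may assume its support is connected. By (A.9), $\|u(\beta)\|^2\le2\ell$. By (6.1), the support has size at most $2/c_0$.

A greedy selection leaves $M=mp^{-o(1)}\ge2k$ such patterns with disjoint row sets. Replacing $q$ by $\max(q,1+\varepsilon/100)$ increases the left side above by at most $0.03\,\varepsilon\ell$, by (A.9). For each pattern we then have
$$k^q(M/2)^{1-q}e^{\psi_{u(\beta)}(q)}\le p^{-\varepsilon^2/400}.$$
Add $k$ patterns one at a time, drawn without replacement. At each step, the unused patterns number at least $M/2$. Their likelihood ratios are independent and have their null distributions. By Lemma A.1, the total variation distances sum to $o(1)$.

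**Upper bound.** The hypothesis gives $N_j\ge jp^\varepsilon$. Put $\eta=\varepsilon/3$.

*Step 1: a finite list of patterns.* For $\beta$ with connected support $B$ of size $t$, let $v$ be $u(\beta)$ rounded toward zero to multiples of $Q^{-2}$. Since $\theta$ is monotone, $v$ is determined by the signs of $O(tQ^3)$ affine functions on $\mathbb R^t$. Such functions have at most $(CQ^3)^t$ sign patterns. Hence each column belongs to at most $Q^{C_3t}$ pairs $(B,v)$ with $|B|=t$, for an absolute constant $C_3$.

Put $x_t=\sqrt{6\ell+2C_3t\log Q}$, and reject if $\langle v,\xi\rangle>x_{|B|}\|v\|$ for some pair. By Hoeffding's inequality, this rule has size at most $1/p$. For a component $B$ of the true support, $\langle v,u\rangle\ge\|v\|^2$. So the rule rejects with high probability if $\|v\|\ge2x_{|B|}$.

By (6.1), $\|v\|^2\ge|B|(c_0\ell-2)$. We may therefore assume that all components satisfy
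$$|B|\le25/c_0,\qquad c_0\ell/2\le\|v\|^2\le25\ell. \tag{A.11}$$
For a power of two $m\le2p$, let $\mathcal P_m$ be the set of pairs that satisfy (A.11), $\min B\le m$ and $N(v)\ge mp^{2\eta}$. By (A.10), every component of the true support gives a pair in some $\mathcal P_m$.

*Step 2: one event for each pattern.* Fix a pair in $\mathcal P_m$. Write $\psi=\psi_v$ and $x=\log(m/k)+\eta\ell$. If $\psi'(1)\ge x-\eta\ell/2$, take $q=1$. Otherwise take the largest $q\le2$ with $\psi'(q)\le x$; then $q-1\ge\eta/150$ by (A.9). Define
$$\mathcal E=\Big\{\sum_i\log(1+v_i\xi_i)\ge\psi'(q)-\ell^{2/3}\Big\},\qquad\pi=e^{\psi(q)-(q-1)\psi'(q)}.$$
Markov's inequality and (A.3) give
$$\mathbb P_0(\mathcal E)\le\pi e^{-\psi'(q)}p^{o(1)},\qquad\mathbb P_v(\mathcal E)\ge\pi p^{-o(1)}.$$
If $q=1$, then $\pi=1$ and $\mathbb P_v(\mathcal E)\to1$ by Chebyshev's inequality. If $q>1$, the bound $N(v)\ge mp^{2\eta}$ gives
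$$\log(k\pi)\ge(q-1)\{\log(m/k)+2\eta\ell-\psi'(q)\}\ge\eta^2\ell/150.$$
In all cases,
$$\mathbb P_0(\mathcal E)\le\pi p^{-c_0/5},\qquad m\,\mathbb P_0(\mathcal E)\le(k\pi)^2p^{-\eta/3}. \tag{A.12}$$
The first bound holds because $\psi'(q)\ge c_0\ell/4$. For the second, use $\psi'(1)\ge x-\eta\ell/2$ when $q=1$. Use $\psi'(q)=x$ and $k\pi\ge1$ when $1<q<2$. Use $k^2e^{\psi(2)}\ge mp^{2\eta}$ when $q=2$.

The event $\mathcal E$ is increasing in each $\operatorname{sign}(v_i)\xi_i$. So for a pair arising from the true support, $\mathbb P_u(\mathcal E)\ge\mathbb P_v(\mathcal E)$.

*Step 3: counting events.* Split each $\mathcal P_m$ into classes. Within a class, require the sets $I(B)$ to be disjoint, and $\lfloor\log\pi\rfloor$ and $1\{q=1\}$ to be constant. By greedy colouring, the total number of classes is at most some $H'=p^{o(1)}$ with $H'\ge\ell$. Each class has at most $m$ members, and its events are independent.

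Let $Y$ count the events of a class that occur. Reject if $Y>\mathbb E_0Y+H'\sqrt{\mathbb E_0Y}$ for some class. By Chebyshev's inequality this has size at most $1/H'$.

Under an alternative with $k'\ge k$ nonzero entries, some class contains at least $k'p^{-o(1)}$ pairs arising from components of the support. With high probability at least $k'\pi p^{-o(1)}$ of their events occur. If $q>1$, this is because the expected count diverges. If $q=1$, it is because each event has probability $1-o(1)$.

At most $k'Q$ events of the class involve a row met by the support, and the others have their null distribution. Let $\pi_0$ be the largest null probability in the class. With high probability,
$$Y-\mathbb E_0Y\ge k'\pi p^{-o(1)}-k'Q\pi_0-H'\sqrt{m\pi_0}.$$
By (A.12), this exceeds $H'\sqrt{m\pi_0}\ge H'\sqrt{\mathbb E_0Y}$. ∎

**Proof of Corollary 6.2.** Fix $p$. For $\beta\in\Theta_1^A$ with support $S$, let $I=\{i:|u_i|\ge1-n^{-2}\}$. Off $I$, the values $|x_i^t\beta|$ are bounded by a number that depends only on $n$ and $\theta$.

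Suppose some coordinate $j\in S$ vanished on the kernel of the submatrix $X_{I^c,S}$. Then $\beta_j$ would be a linear function of these bounded values. There are finitely many pairs $(I,S)$, so this is impossible once $A$ is large.

A real vector space is not a finite union of proper subspaces. The kernel therefore contains a vector with support exactly $S$. Hence $|I|\ge c_0|S|\ell$, and $|I|\ge d_j^0$ for $j\in S$. Thus (6.1) holds with $c_0/2$, and (A.10) gives $N_j\ge ck^22^{d_j^0}$.

Scaling up a minimizer for $d_j^0$ and taking $q=2$ gives $N_j\le k^22^{d_j^0}$. Theorem 6.1 now proves both parts for large $A_p$. Part 1 extends to smaller $A_p$ because $\Theta_k^A$ grows as $A$ decreases. ∎

### A.7. Proof of Proposition 5.5

*Part 1.* Take the ANOVA design with $r=\lfloor(\alpha-1/2)\log_2p\rfloor$. By Corollary 6.2, all tests are powerless however large $A$ is.

*Part 2.* Choose large integer constants $K_0,K_1,K_2$, in this order. Let $n_0=\lceil K_2\ell\rceil$, and let $\Phi$ be an $n_0\times K_1n_0$ matrix with independent $N(0,1/n_0)$ entries. With high probability $\|\Phi\|=O(1)$ and
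$$\tfrac12\|v\|^2\le\|\Phi v\|^2\le2\|v\|^2\quad\text{whenever }|\operatorname{supp}v|\le s_0:=\lfloor cn_0/\log K_1\rfloor,$$
for an absolute constant $c$ (Baraniuk et al., 2008).

Call a set $S$ of $K_0n_0$ columns *good* if $\Phi v=0$ for some $v\in[1,2]^S$. If $S$ is not good, separation gives a unit vector $y$ with $\sum_{j\in S}\varphi(\sqrt{n_0}\langle y,\Phi_j\rangle)<0$, where $\varphi(x)=3x+|x|$. For fixed $y$, each summand has mean $\sqrt{2/\pi}$. By symmetrization and contraction, the largest deviation of the sum from its mean has expectation at most $16\sqrt{|S|n_0}$. So $S$ is good with probability at least $7/8$. We fix a matrix $\Phi$ with the above norm bounds for which at least half of the sets are good.

Form a block diagonal matrix from copies of $\binom{\Phi}{s_0^{-1/2}I}$, completed by an identity block to have $p$ columns. Repeat each row $p$ times. The resulting design has the stated $\lambda$, $\Lambda$ and $h$. Considering supports of size at most $s_0$ and above $s_0$ separately shows that $d_j\ge p/2$. Hence $\kappa^2A^2p=6\ell$ satisfies the hypothesis of Theorem 5.2(2).

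Within one block, draw a good set $S$ uniformly and take $\beta=Av$ for an associated $v$. Only the identity rows carry signal. Two independent draws satisfy $\langle u,u'\rangle\le x|S\cap S'|$, with $x=96\ell/s_0\le1$. By the binomial bound on the hypergeometric moment generating function, the mixture likelihood ratio of the block satisfies
$$\mathbb E_0R^2\le4\exp\{(e^x-1)K_0^2n_0/K_1\}\le4\exp\{CK_0^2\ell\log K_1/K_1\}\le p^{\alpha-1/2}.$$
There are $p^{1-o(1)}$ independent blocks. Activate $k$ of them one at a time, without replacement. Lemma A.1 applies with $q=2$ and $\delta=p^{1/2-\alpha+o(1)}$, so all tests are powerless.

*Part 3.* Let $n'=\lceil p^{1-\delta}\rceil$. A random choice of signs gives an $n'\times p$ matrix $\Phi$ with entries $\pm n'^{-1/2}$ such that $\|\Phi\|^2=O(p^\delta)$, and $\|\Phi v\|^2\ge\|v\|^2/2$ whenever $|\operatorname{supp}v|\le\ell\sqrt p$ (Baraniuk et al., 2008). Repeat each row of $\binom{I_p}{\Phi}$ exactly $p$ times, and let $\kappa^2A^2p=1$. The design has the stated parameters. Since $\kappa^2A^2d_j\le2$, the hypothesis of Theorem 5.2(1) holds with $m=p$.

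An alternative with $k'$ nonzero entries has $\|z\|^2\ge k'$. If $k'>\ell\sqrt p$, Lemma A.4 with $\Pi'=\Pi$ detects it. Otherwise let $\Pi'$ project onto the vectors that vanish off the rows of $\Phi$ and are constant on repeated rows. This projection has rank $n'$, and
$$\|\Pi'z\|^2\ge\|z\|^2/3\ge k/3\gg\sqrt{n'}.$$
Lemma A.4 applies again. The union of the two tests is asymptotically powerful. ∎

## References

Arias-Castro, E., Candès, E. J. and Plan, Y. (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. *Ann. Statist.* **39** 2533–2556.

Baraniuk, R., Davenport, M., DeVore, R. and Wakin, M. (2008). A simple proof of the restricted isometry property for random matrices. *Constr. Approx.* **28** 253–263.

Cai, T. T. and Wu, Y. (2014). Optimal detection of sparse mixtures against a given null distribution. *IEEE Trans. Inform. Theory* **60** 2217–2232.

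Chan, H. P. (2023). Thresholding the higher criticism test statistics for optimality in a heterogeneous setting. arXiv:2311.03763.

Chhor, J., Mukherjee, R. and Sen, S. (2022). Sparse signal detection in heteroscedastic Gaussian sequence models: Sharp minimax rates. arXiv:2211.08580.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.

Hall, P. and Jin, J. (2010). Innovated higher criticism for detecting sparse signals in correlated noise. *Ann. Statist.* **38** 1686–1732.

Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* **6** 47–69.

Ingster, Yu. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* **4** 1476–1526.

Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. *J. Mach. Learn. Res.* **15** 2723–2772.

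Kotekal, S. (2021). Statistical limits of sparse mixture detection. arXiv:2104.02507.

Kotekal, S. and Gao, C. (2021). Minimax rates for sparse signal detection under correlation. arXiv:2110.12966.

Ma, R., Cai, T. T. and Li, H. (2021). Global and simultaneous hypothesis testing for high-dimensional logistic regression models. *J. Amer. Statist. Assoc.* **116** 984–998.

Mukherjee, R., Mukherjee, S. and Sen, S. (2018). Detection thresholds for the $\beta$-model on sparse graphs. *Ann. Statist.* **46** 1288–1317.

Mukherjee, R., Pillai, N. S. and Lin, X. (2015). Hypothesis testing for high-dimensional sparse binary regression. *Ann. Statist.* **43** 352–381.

Pajor, A. and Tomczak-Jaegermann, N. (1986). Subspaces of small codimension of finite-dimensional Banach spaces. *Proc. Amer. Math. Soc.* **97** 637–642.

Rudelson, M. (1999). Random vectors in the isotropic position. *J. Funct. Anal.* **164** 60–72.

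Talagrand, M. (2014). *Upper and Lower Bounds for Stochastic Processes*. Springer, Heidelberg.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* **8** 1–230.
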